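\documentclass{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Br}{\mathbb{B}_3}

\title{\bf Levi-Civita Connections for Arbitrary Metrics on Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fundamental theorem of Riemannian geometry is studied for bicovariant calculi with diagonalisable braiding, using the sum of connections of Aschieri and Weber. For metrics that are tensors of one-forms, with no centrality or invariance assumed, a dichotomy is proven: either every metric has a unique Levi-Civita connection, given by a Koszul formula, or none has. A single numerical determinant decides which case occurs. For the $N^2$-dimensional calculi the theorem holds on $SL_q(N)$ exactly when $q^4\neq-1$, on $Sp_q(N)$ for all positive $q\neq 1$, and on $O_q(N)$ for all positive $q\neq1$ except one pair $q_N^{\pm1}$. For transcendental $q$ all finite-dimensional calculi on $SL_q(2)$ are decided, and an irreducible calculus on $SL_q(3)$ is shown to fail. For metrics that are tensors of vector fields the corresponding statement is false already on $SL_q(2)$.
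\end{abstract}

\tableofcontents

\section{Introduction}

Bicovariant differential calculi \cite{Wor} provide quantum groups with one-forms, vector fields and a canonical braiding $\sigma$. They were constructed for the classical series in \cite{Jurco,CSWW} and, for $SL_q(N)$ and $Sp_q(N)$, classified in \cite{HS98}. It is much less clear which metrics on these calculi determine a Levi-Civita connection.

Most known results restrict the metric. Bimodule connections are used for central metrics, see \cite{BeggsMajid} and, for quantum flag manifolds, \cite{BGKO}. Invariant metrics on the classical series are treated in \cite{HS97}, among bicovariant connections and with a compatibility condition adapted to that case. Bicoinvariant metrics on general Hopf algebras are considered in \cite{BM}, and Hermitian connections in \cite{MR}. Arbitrary metrics are allowed in \cite{Aschieri}, where however the symmetry is triangular and the braiding is involutive.

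The closest work to ours is that of Aschieri and Weber \cite{AW}. They extend arbitrary connections to tensor products of bicovariant bimodules, so that metric compatibility can be formulated for any metric $\mathbf g\in\X\vee\X$, where $\X$ is the module of vector fields. We call such metrics \emph{contravariant}. They prove existence and uniqueness of the Levi-Civita connection if an $H$-valued matrix $\Phi_{\mathbf g}$ is invertible. If $\mathbf g$ is conformal to a $\sigma$-central metric, it suffices that the symmetrizer
\begin{equation}\label{crit}
\pi_{23}\colon(\Omega^1\vee\Omega^1)\otimes_H\Omega^1\longrightarrow\Omega^1\otimes_H(\Omega^1\vee\Omega^1)
\end{equation}
be invertible, a condition introduced in \cite{BM}. It is known to hold for involutive braidings and, except for finitely many unspecified $q$, for the $4D_\pm$ calculi on $SU_q(2)$ \cite{Muk}.
\medskip

In this paper we keep the connections, the torsion and the sum of connections of \cite{AW}, and we take the metric to be a tensor of one-forms $g\in\Omega^1\vee\Omega^1$, as in \cite{Aschieri,BeggsMajid}. Our first result (Theorem~\ref{main}) is that if \eqref{crit} is invertible then \emph{every} metric has a unique Levi-Civita connection, and that otherwise \emph{no} metric has a unique one. A contravariant metric conformal to a $\sigma$-central one has the same compatible connections as its inverse (Proposition~\ref{compare}). Hence Theorems 5.10 and 5.13 of \cite{AW} are special cases, and their hypothesis is also necessary.

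The change from vector fields to one-forms cannot be avoided. On the $4D_\pm$ calculi of $SL_q(2)$, where \eqref{crit} is invertible, we give a bicoinvariant contravariant metric with infinitely many Levi-Civita connections (Theorem~\ref{counter}).

We then decide when \eqref{crit} is invertible. We find the exact values of $q$ for the $N^2$-dimensional calculi on $SL_q(N)$, $O_q(N)$ and $Sp_q(N)$ (Theorems~\ref{thmA} and \ref{thmBCD}). For $SL_q(N)$ with $N\geq3$ there are no $\sigma$-central metrics at all, whereas our result covers metrics containing an arbitrary element of $H$. For transcendental $q$ we settle every finite-dimensional calculus on $SL_q(2)$ (Theorem~\ref{thmSL2}). One would hope that the fundamental theorem holds for all irreducible calculi, at least for generic $q$. This is false: it fails for a $64$-dimensional calculus on $SL_q(3)$ (Theorem~\ref{thmSL3}). We do not classify the irreducible calculi in higher rank for which it holds.
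\medskip

The paper is organized as follows. Section~\ref{Sec2} recalls the sum of connections and gives a closed form for its symmetric part. Section~\ref{Sec3} contains the existence and uniqueness theorem and the comparison with contravariant metrics. In Section~\ref{Sec4} the criterion is evaluated on quantum groups by means of representations of the braid group. Section~\ref{Sec5} presents the contravariant counterexample.

\section{Connections on Bicovariant Bimodules}\label{Sec2}

\subsection{Conventions}

Let $H$ be a Hopf algebra with invertible antipode $S$ over a field of characteristic different from $2$. A \emph{morphism} is a morphism of bicovariant bimodules, and between bimodules $\otimes$ stands for $\otimes_H$. Every bicovariant bimodule is free, $M\cong{}^{\mathrm{co}H}M\otimes H$, and a morphism is its restriction to left invariant elements tensored with $\id_H$. Woronowicz's braiding is the morphism
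\begin{equation}\label{braiding}
\sigma_{M,N}(m\otimes n)=m_{-2}n_0S(n_1)\otimes S(m_{-1})m_0n_2~.
\end{equation}
On left invariant elements it reads $\sigma(v\otimes w)=w_0\otimes v\triangleleft w_1$, where $v\triangleleft h=S(h_1)vh_2$.

We fix a Woronowicz differential calculus on $H$ and write $\Gamma=\Omega^1$, $\Gamma^n=\Gamma^{\otimes n}$, $\X=\Hom_H(\Gamma,H)$ and $V={}^{\mathrm{co}H}\Gamma$. Here $\Hom_H$ denotes right $H$-linear maps. As in \cite{AW}, $V$ is finite-dimensional and $\sigma=\sigma_{\Gamma,\Gamma}$ is diagonalisable. Then
\[
\Gamma^2=\Gamma^\vee\oplus\Gamma^\wedge~,\qquad\Gamma^\vee=\Omega^1\vee\Omega^1=\ker(\id-\sigma)~,\qquad\Gamma^\wedge=\mathrm{im}(\id-\sigma)~,
\]
and correspondingly $V\otimes V=V^\vee\oplus V^\wedge$. The projector $\pi$ onto $\Gamma^\vee$ is a polynomial in $\sigma$, and $\pi\sigma=\sigma\pi=\pi$. Subscripts indicate the legs on which a map acts. In particular $\phi_1=\phi\otimes\id$, which is defined for every right $H$-linear $\phi$.

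\subsection{Sum of Connections and Torsion}

A connection on $M$ is a linear map $\nabla\colon M\to M\otimes\Gamma$ with $\nabla(ma)=\nabla(m)a+m\otimes\dd a$. We recall some facts from \cite[Sect.~4]{AW}. Each bicovariant bimodule has a unique connection $D$ that vanishes on right invariant elements. It is bicolinear, commutes with morphisms, equals $\dd$ on $H$, and satisfies
\begin{equation}\label{Drules}
D(am)=aDm+\sigma_{\Gamma,M}(\dd a\otimes m)~,\qquad D(m\otimes n)=(\id\otimes\sigma_{\Gamma,N})(Dm\otimes n)+m\otimes Dn~.
\end{equation}
Any connection on $\Gamma$ is $\nabla=D+\phi$ with $\phi\in\Hom_H(\Gamma,\Gamma^2)$. Its sum with itself is the connection
\[
\nabla\oplus\nabla=D+\sigma_{23}\phi_1+\id\otimes_\sigma\phi
\]
on $\Gamma^2$. Here $(\id\otimes_\sigma\phi)(m\otimes n)=\phi_{-2}m_0S(m_1)\otimes S(\phi_{-1})\phi_0(m_2n)$, and the left adjoint coaction on $\phi$ satisfies $\phi(n)_{-1}\otimes\phi(n)_0=\phi_{-1}n_{-1}\otimes\phi_0(n_0)$. The induced connection on $\Gamma^\vee$ is $\nabla_\vee=\pi_{12}(\nabla\oplus\nabla)|_{\Gamma^\vee}$.

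\begin{lemma}\label{closed}
If $\nabla=D+\phi$, then $\nabla_\vee=D+2\pi_{12}\sigma_{23}\phi_1$ on $\Gamma^\vee$.
\end{lemma}
\begin{proof}
Let $n\in\Gamma$ be left invariant and $m\in\Gamma$ right invariant, so that $\sigma(n\otimes m)=m\otimes n$. By \eqref{braiding},
\[
(\id\otimes_\sigma\phi)\sigma(n\otimes m)=\phi(n)_{-2}m\otimes S(\phi(n)_{-1})\phi(n)_0=\sigma_{\Gamma^2,\Gamma}(\phi(n)\otimes m)~.
\]
Such elements $n\otimes m$ generate the right module $\Gamma^2$, hence $\id\otimes_\sigma\phi=\sigma_{12}\sigma_{23}\phi_1\sigma^{-1}$. Now restrict to $\Gamma^\vee$, where $\sigma^{-1}=\id$, and use $\pi_{12}\sigma_{12}=\pi_{12}$ and $\pi_{12}D=D\pi$.
\end{proof}

The torsion of $\nabla$ is the right $H$-linear map $\mathrm{Tor}^\nabla=\wedge\circ\nabla+\dd\colon\Gamma\to\Omega^2$. The wedge product has kernel $\Gamma^\vee$ and restricts to an isomorphism $\Gamma^\wedge\to\Omega^2$, whose inverse we call $\iota$. Thus
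\[
\nabla^0:=D-\iota\circ\mathrm{Tor}^D
\]
is a bicolinear torsion-free connection, cf.\ \cite[Thm.~5.3]{BM}. The torsion-free connections are exactly the maps $\nabla^0+\phi$ with $\phi\in\Hom_H(\Gamma,\Gamma^\vee)$.

\section{Riemannian Geometry with Arbitrary Metrics}\label{Sec3}

\subsection{Existence and Uniqueness}

\begin{definition}
A metric is an element $g\in\Gamma^\vee$ such that the left $H$-linear map $g^\flat\colon\X\to\Gamma$, $X\mapsto(X\otimes\id)(g)$, is bijective. A Levi-Civita connection for $g$ is a torsion-free connection on $\Gamma$ with $\nabla_\vee g=0$. The Koszul operator of the calculus is the morphism
\[
K:=\pi_{12}\sigma_{23}\colon\Gamma^\vee\otimes\Gamma\to\Gamma^\vee\otimes\Gamma~.
\]
\end{definition}

Since $K$ is a morphism, it is determined by its restriction to the finite-dimensional space $V^\vee\otimes V$, which we also denote by $K$. In particular it is injective if and only if it is bijective. The braid relation gives $\pi_{12}\sigma_{23}\sigma_{12}=\sigma_{23}\sigma_{12}\pi_{23}$, so that on $\Gamma^\vee\otimes\Gamma$
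\begin{equation}\label{Kforms}
K=\sigma_{23}\sigma_{12}\pi_{23}=\pi_{12}\,\sigma_{12}\sigma_{23}\sigma_{12}~.
\end{equation}
Moreover $\sigma_{23}\sigma_{12}$ maps $\Gamma\otimes\Gamma^\vee$ isomorphically onto $\Gamma^\vee\otimes\Gamma$. Hence $K$ is invertible if and only if \eqref{crit} is.

\begin{theorem}\label{main}
\begin{enumerate}
\item[i.)] If $K$ is invertible, every metric $g$ has a unique Levi-Civita connection. Under the identification $\Hom_H(\Gamma,\Gamma^\vee)=\Gamma^\vee\otimes\X$ it is
\begin{equation}\label{koszul}
\nabla^{\mathrm{LC}}=\nabla^0-\tfrac12\big(\id\otimes(g^\flat)^{-1}\big)K^{-1}\big(\nabla^0_\vee g\big)~.
\end{equation}
\item[ii.)] If $K$ is not invertible, no metric has a unique Levi-Civita connection. For each metric these connections form either the empty set or an affine space over $\ker K$, a nonzero free $H$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
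Write a torsion-free connection as $\nabla=\nabla^0+\phi$ with $\phi\in\Gamma^\vee\otimes\X$. For $\phi=s\otimes X$ we have $\phi_1g=s\otimes g^\flat(X)$. Therefore
\[
\phi\mapsto\phi_1g=(\id\otimes g^\flat)(\phi)
\]
is a bijection $\Gamma^\vee\otimes\X\to\Gamma^\vee\otimes\Gamma$. By Lemma~\ref{closed},
\[
\nabla_\vee g=\nabla^0_\vee g+2K(\phi_1g)~.
\]
The Levi-Civita connections thus correspond bijectively to the solutions $Z\in\Gamma^\vee\otimes\Gamma$ of $2K(Z)=-\nabla^0_\vee g$. Both statements follow.
\end{proof}

\begin{example}\label{involutive}
Let $\sigma^2=\id$. Then $\id+2K=\id+\sigma_{23}+\sigma_{12}\sigma_{23}$ takes values in the totally symmetric tensors, on which $K$ is the identity. Hence $K^{-1}=2K-\id=\sigma_{23}+\sigma_{12}\sigma_{23}-\id$, and \eqref{koszul} is the usual three-term formula for the Christoffel symbols.
\end{example}

\subsection{Comparison with Contravariant Metrics}

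A contravariant metric $\mathbf g\in\X\vee\X$ in the sense of \cite[Def.~5.3]{AW} amounts to a right $H$-linear map $b=\langle\mathbf g,\cdot\rangle\colon\Gamma^2\to H$ such that $b\sigma=b$ and $\mathbf g^\sharp\colon\omega\mapsto b(\omega\otimes\cdot)$ is a bijection $\Gamma\to\X$. A connection is compatible with it if
\begin{equation}\label{contra}
b_{12}\nabla_\vee s=\dd\, b(s)\qquad\text{for all }s\in\Gamma^\vee~.
\end{equation}
The metric is $\sigma$-central if $\sigma(\mathbf g\otimes\omega)=\omega\otimes\mathbf g$ and $\sigma(\omega\otimes\mathbf g)=\mathbf g\otimes\omega$ for all $\omega\in\Gamma$. Central bicoinvariant metrics are $\sigma$-central, and $\sigma$-central metrics are central \cite[Lem.~5.9]{AW}.

Let $\mathbf g$ be $\sigma$-central. Then $b$ is a bimodule map, and naturality of the braiding with respect to the evaluation $\X^{\otimes2}\otimes\Gamma^2\to H$ gives
\begin{equation}\label{transp}
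b_{12}\sigma_{23}\sigma_{12}=b_{23}~,\qquad b_{23}\sigma_{12}\sigma_{23}=b_{12}~.
\end{equation}
For dual bases $\omega^i$, $\chi_i$, the \emph{inverse} $g=\sum_i\omega^i\otimes(\mathbf g^\sharp)^{-1}\chi_i$ satisfies $b_{23}(g\otimes\omega)=\omega=b_{12}(\omega\otimes g)$. The pairing $B=b\,b_{23}\colon\Gamma^2\otimes\Gamma^2\to H$ identifies $\Gamma^2$ with its dual. By \eqref{transp}, both $B\sigma_{12}$ and $B\sigma_{34}$ equal $(b\otimes b)\sigma_{23}^{-1}$, so that
\begin{equation}\label{selfadj}
B\sigma_{12}=B\sigma_{34}~.
\end{equation}
Since $B(g\otimes\tau)=b(\tau)$ and $b\sigma=b$, it follows that $\sigma g=g$. Thus $g$ is a metric, and so is $gf^{-1}$ for any invertible $f\in H$.

\begin{proposition}\label{compare}
Let $\mathbf g$ be $\sigma$-central with inverse $g$, and let $f\in H$ be invertible. A connection $\nabla$ on $\Gamma$ is compatible with $f\mathbf g$ if and only if $\nabla_\vee(gf^{-1})=0$.
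\end{proposition}
\begin{proof}
For $Z\in\Gamma^3$ define right $H$-linear maps $\phi^Z\colon\Gamma\to\Gamma^2$ and $\widehat Z\colon\Gamma^2\to\Gamma$ by
\[
\phi^Z(\omega)=b_{23}\sigma_{34}(Z\otimes\omega)=b_{34}(\sigma_{23}^{-1}Z\otimes\omega)~,\qquad\widehat Z=b_{12}\sigma_{23}\phi^Z_1~.
\]
By \eqref{transp}, $\widehat Z(\tau)=(\id\otimes B)(\sigma_{12}^{-1}\sigma_{23}^{-1}Z\otimes\tau)$. Hence $Z\mapsto\widehat Z$ is injective. The braid relation and \eqref{selfadj} give $\widehat{\pi_{12}Z}=\widehat Z\pi$. So an element $Z\in\Gamma^\vee\otimes\Gamma$ vanishes if and only if $\widehat Z$ vanishes on $\Gamma^\vee$. We compute three cases.

i.) If $Z=\sigma_{23}\phi_1g$, then $\phi^Z=\phi$ and $\widehat Z=b_{12}\sigma_{23}\phi_1$.

ii.) If $Z=g\otimes\alpha$, then $\phi^Z(\omega)=\sigma(\alpha\otimes\omega)$ and $\widehat Z(\tau)=\alpha\,b(\tau)$.

iii.) Let $Z=Dg$ and put $\beta=\dd\circ b-b_{12}D\colon\Gamma^2\to\Gamma$. By \eqref{Drules} and \eqref{transp}, $\beta$ is a bimodule map, and on $\Gamma^3$
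\[
Db_{23}-b_{23}D=\beta_{23}~,\qquad Db_{12}-b_{12}D=\sigma\beta_{12}~.
\]
Since $D$ commutes with the braidings, the second identity in \eqref{transp} implies $\beta_{23}\sigma_{12}\sigma_{23}=\sigma\beta_{12}$. Evaluating $Db_{23}-b_{23}D=\beta_{23}$ on $g\otimes\omega$ gives $\phi^Z(\omega)=-\beta_{23}(g\otimes\omega)$. Therefore
\[
-\widehat Z(\tau)=b_{12}\sigma_{23}\beta_{23}(g\otimes\tau)=b_{12}\beta_{34}\sigma_{23}\sigma_{34}(g\otimes\tau)=\beta\,b_{23}\sigma_{12}^{-1}(g\otimes\sigma\tau)=\beta(\sigma\tau)~.
\]

Now let $\nabla=D+\phi$ and $Y=\nabla_\vee g-g\otimes f^{-1}\dd f$, so that $\nabla_\vee(gf^{-1})=Yf^{-1}$. For $s\in\Gamma^\vee$, Lemma~\ref{closed} and i.)--iii.) give
\[
\widehat Y(s)=-\beta(s)+2b_{12}\sigma_{23}\phi_1s-f^{-1}\dd f\,b(s)=f^{-1}\big(fb_{12}\nabla_\vee s-\dd(fb(s))\big)~.
\]
Hence $Y=0$ is equivalent to \eqref{contra} for $f\mathbf g$.
\end{proof}

\begin{corollary}\label{corAW}
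A contravariant metric conformal to a $\sigma$-central one has a unique Levi-Civita connection in the sense of \cite{AW} if and only if \eqref{crit} is invertible. The connection is then \eqref{koszul} for the inverse metric.
\end{corollary}

\section{The Koszul Operator of the Standard Quantum Groups}\label{Sec4}

From now on the field is $\C$. We set $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $p=q^2+q^{-2}$.

\subsection{Reduction to the $R$-matrix}

Let $H$ be coquasitriangular, let $c$ be the braiding of its comodules, and let $W$ be a simple comodule. We recall the standard calculi from \cite[Sect.~14.5]{KS} and \cite[Sect.~2]{HS98}. Let $E$ be the comodule $W$ with the action for which $\sigma_{E,Y}=c_{E,Y}$. Let $F$ be $W^*$ with the action for which $\sigma_{F,Y}=c_{Y,F}^{-1}$. The calculus $\Gamma_\zeta(W)$ has $V=E\otimes F$, with the action twisted by a central character $\zeta$. This character is trivial on the coefficients of $W\otimes W^*$, so it does not affect the braiding. The differential is the graded commutator with the bicoinvariant element $\theta\in V$. We never use that $\dd H$ generates the bimodule, so parameter values where this fails need not be excluded. The $N^2$-dimensional calculi on the classical series are obtained from the vector comodule and its dual.

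We write $\sigma_1,\sigma_2$ for $\sigma_{12},\sigma_{23}$, and similarly $R_1,R_2$ for $R=c_{W,W}$. The next lemma is known, cf.\ \cite{CSWW,Schueler}.

\begin{lemma}\label{conj}
For $n=2,3$ there is a comodule isomorphism $V^{\otimes n}\cong\End(W^{\otimes n})$ under which $\sigma_i(X)=R_iXR_i^{-1}$. For a direct sum of calculi $\Gamma_{\zeta_a}(W_a)$ the same holds with $W=\bigoplus_aW_a$ and with $\End(W^{\otimes n})$ replaced by its subspace $\bigoplus\End(W_{a_1}\otimes\dots\otimes W_{a_n})$.
\end{lemma}
\begin{proof}
Use $\sigma_{F,E}$ to move all factors $F$ to the right. Since $\sigma_{F,E}=\sigma_{E,F}^{-1}$, the hexagon equations and naturality show that this turns $\sigma_i$ into the product of the $i$-th braidings of $E^{\otimes n}$ and $F^{\otimes n}$. The first is $R_i$. The second is the transpose of $R_{n-i}^{-1}$, because $F^{\otimes n}\cong(W^{\otimes n})^*$ reverses the order of the factors. Composing with the half twist of $F^{\otimes n}$ replaces $n-i$ by $i$. The argument is the same for direct sums.
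\end{proof}

In all our examples $R$, and hence $\sigma$, is diagonalisable. Let $\Br$ be the braid group on three strands and $T=R_1R_2R_1$, so that $T^2$ is central and $TR_1=R_2T$. Let $M,M'$ be $\Br$-modules on which $R_1$ has simple spectrum. Using eigenbases of $R_1$, put
\begin{equation}\label{block}
K(M,M')=\big(T^M_{kl}\,(T^{M'})^{-1}_{lk}\big)_{k,l}~,
\end{equation}
where $k,l$ run over the eigenvalues common to $M$ and $M'$. By \eqref{Kforms} this is the matrix of $K$ on the $\sigma_1$-fixed part of $\Hom(M',M)$. A filtration of $W^{\otimes3}$ by $\Br$-submodules induces one of $\End(W^{\otimes3})$, and both $\pi_{12}$ and $K$ act through the group algebra. Hence \emph{$K$ is invertible if and only if it is invertible on the $\sigma_1$-fixed part of $\Hom(M',M)$ for all pairs of quotients $M,M'$ of the filtration.}

We need the three-dimensional modules, which were classified in \cite{TW}. We derive the required formulas directly.

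\begin{lemma}\label{three}
Let $M$ be an irreducible three-dimensional $\Br$-module with $R_1$ diagonalisable. The eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $R_1$ are distinct, and $T$ is a multiple of an involution $U$ with eigenvalues $1,-1,-1$. For $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{uk}
u_k:=U_{kk}=\frac{\lambda_k(\lambda_i+\lambda_j)}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}~,\qquad U_{ij}U_{ji}=(1+u_i)(1+u_j)~.
\end{equation}
Moreover,
\begin{equation}\label{det33}
\det K(M,M)=-1+4(u_1u_2+u_1u_3+u_2u_3)+6u_1u_2u_3~.
\end{equation}
\end{lemma}
\begin{proof}
Two planes in $M$ intersect, so two generators of $\Br$ cannot both have an eigenspace of dimension at least two. Applied to the conjugate elements $R_1,R_2$, this shows that the $\lambda_k$ are distinct. By Schur's lemma $T^2=(R_1R_2)^3$ is a scalar. The element $T$ is not, since otherwise $R_1=R_2$. This gives $U$.

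As $T$ and $R_1R_2$ generate $\Br$, the eigenvalues of $R_1R_2$ are the three distinct cube roots of $T^2$. So $(R_1R_2)^{\pm1}$ are traceless. From $TR_1^{-1}=R_1R_2$ and $TR_1=T^2(R_2R_1)^{-1}$ we get $\mathrm{tr}(UR_1^{\pm1})=0$, while $\mathrm{tr}\,U=-1$. The trace of $UR_1^{-1}(R_1-\lambda_i)(R_1-\lambda_j)$ then gives $u_k$. The second formula holds because $U+\id$ has rank one. Finally, with $w_k=1+u_k$ we have $K(M,M)=(w_kw_l)+\mathrm{diag}(1-2w_k)$. Expanding the determinant and using $w_1+w_2+w_3=2$ gives \eqref{det33}.
\end{proof}

\begin{remark}\label{selfdual}
Suppose $W\cong W^*$ and $\zeta^2$ is trivial. The invariant vectors of $E\otimes E$ and $F\otimes F$ are nondegenerate, carry the trivial action, and are eigenvectors of the braiding with reciprocal eigenvalues. Their product, reordered into $V\otimes V$, is therefore a central bicoinvariant metric. Dually there is a central bicoinvariant contravariant metric. Sums of these are metrics on direct sums of calculi. So Corollary~\ref{corAW} also applies to the examples of Theorems~\ref{thmBCD}, \ref{thmSL2} and \ref{thmSL3}.
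\end{remark}

\subsection{The Classical Series}

\begin{theorem}\label{thmA}
Let $N\geq2$ and $q^4\neq1$, and consider any of the standard $N^2$-dimensional calculi on $GL_q(N)$ or $SL_q(N)$. Then $K$ is invertible if and only if $q^4\neq-1$. In that case every metric has a unique Levi-Civita connection, and $K^{-1}$ is the cubic polynomial in $K$ determined by
\begin{equation}\label{quartic}
(K-1)\big([2]K+q^3\big)\big([2]K+q^{-3}\big)\big([2]^2K+p\big)=0~.
\end{equation}
\end{theorem}
\begin{proof}
After a rescaling, which does not affect $\sigma$, we have $(R-q)(R+q^{-1})=0$. Assume first $[3]\neq0$. The Hecke algebra on three strands is then semisimple. Its simple modules are the characters $q$ and $-q^{-1}$ and the module $M_2$ given by
\begin{equation}\label{M2}
R_1=\begin{pmatrix}q&0\\0&-q^{-1}\end{pmatrix},\qquad R_2=\frac1{[2]}\begin{pmatrix}-q^{-2}&[3]\\1&q^2\end{pmatrix},\qquad T=T^{-1}=\frac1{[2]}\begin{pmatrix}-1&-[3]\\-1&1\end{pmatrix}.
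\end{equation}
For two characters the matrix \eqref{block} is empty or equal to $1$. For a character and $M_2$, in either order, it is $-q^{\pm3}/[2]$. Finally
\[
K(M_2,M_2)=\frac1{[2]^2}\begin{pmatrix}1&[3]\\ {[3]}&1\end{pmatrix}
\]
is diagonalisable with eigenvalues $1$ and $-p/[2]^2$. This proves \eqref{quartic}, which extends to $[3]=0$ by continuity in $q$. So $K$ is invertible if $p\neq0$. If $p=0$, then $[3]=1$, and $M_2$ occurs in $W^{\otimes3}$ because $R_1\neq R_2$. Hence $K$ is singular.
\end{proof}

In particular there are no exceptional real values of $q$ in \cite{Muk}.

\begin{example}
Consider $SL_q(N)$ with $q$ not a root of unity. The comodule $V$ is self-dual, so $V\otimes V$ contains a nondegenerate invariant tensor $g_0$. Under Lemma~\ref{conj} it lies in the commutative algebra of intertwiners of $W\otimes W$, hence it is a metric. The left invariant metrics therefore form a dense open subset of $V^\vee$, which has dimension $N^2(N^2+1)/2$.

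Let $\omega=w\otimes w'$ be the product of highest weight vectors of $W$ and $W^*$. Then $\omega\otimes\omega\in V^\vee$. The actions on $E$ and $F$ are triangular in opposite directions, so one of $w,w'$ spans a submodule. Consequently, for $h\in H$, the expansion of $\omega h$ in a weight basis of $V$, with coefficients on the left, has no term of lowest weight. It follows that $(g_0^\flat)^{-1}\circ(\omega\otimes\omega h)^\flat$ squares to zero. Thus $g_0+\omega\otimes\omega h$ is a metric for every $h\in H$, and Theorem~\ref{thmA} applies to it.

On the other hand, a central contravariant metric would give $\Gamma\cong\X$ as bimodules, and so $V\cong V^*$ as $H$-modules. Up to a character of finite order, the composition factors of $V$ are the torus characters $q^{\lambda+\mu}$, where $\lambda,\mu$ are weights of $W$. For $N\geq3$ this set of weights is not stable under a change of sign, so no such metric exists.
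\end{example}

For $O_q(N)$ with $N\geq3$, and $Sp_q(N)$ with $N\geq4$ even, let $q$ be not a root of unity. The eigenvalues of $R$ are $\lambda_1=q$, $\lambda_2=-q^{-1}$ and $\lambda_3=\epsilon q^{\epsilon-N}$, where $\epsilon=1$ in the orthogonal case and $\epsilon=-1$ in the symplectic case. We set
\[
\nu=\frac{\lambda_3-\lambda_3^{-1}}{q-q^{-1}}=\begin{cases}-[N-1]&\text{for }O_q(N)~,\\ \phantom{-}[N+1]&\text{for }Sp_q(N)~.\end{cases}
\]

\begin{theorem}\label{thmBCD}
For the standard $N^2$-dimensional calculi on these quantum groups, every metric has a unique Levi-Civita connection if and only if
\begin{equation}\label{condBCD}
\nu\neq p\qquad\text{and}\qquad(p-2)\nu+p\neq0~.
\end{equation}
For $Sp_q(N)$ this holds for all positive $q\neq1$. For $O_q(N)$ it holds for all positive $q\neq1$ except $q_N^{\pm1}$, where $q_N$ is the unique solution in $(0,1)$ of
\begin{equation}\label{qN}
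q^N+q^{-N}=q^{N-2}+q^{2-N}+q^2+q^{-2}~.
\end{equation}
\end{theorem}
\begin{proof}
By the representation theory of the Birman--Murakami--Wenzl algebra \cite{Wenzl}, \cite[Sect.~8.6]{KS}, $W^{\otimes3}$ is a direct sum of copies of the characters $\lambda_1,\lambda_2$, of $M_2$, and of an irreducible module $M_3$ with eigenvalues $\lambda_1,\lambda_2,\lambda_3$. Both $M_2$ and $M_3$ occur. Since $T^2$ is scalar on each of these modules, the order within a pair does not affect invertibility of \eqref{block}.

Pairs not involving $M_3$ were treated in Theorem~\ref{thmA}. As $q$ is not a root of unity, $\lambda_3\neq\pm\lambda_1,\pm\lambda_2$, that is, $\nu\neq\pm1$. Formula \eqref{uk} gives
\[
u_3=\frac1{\nu-1}~,\qquad u_1+u_2=-\frac{\nu}{\nu-1}~,\qquad u_1u_2=\frac{\nu+1}{[2]^2(\nu-1)}~.
\]
In particular $u_1,u_2\neq0$, which settles the pairs formed by $M_3$ and a character. By \eqref{M2} and \eqref{uk}, $\det K(M_3,M_2)$ is a nonzero multiple of
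\[
u_1u_2+[3](1+u_1)(1+u_2)=[2]^2u_1u_2-(p+1)u_3=\frac{\nu-p}{\nu-1}~.
\]
By \eqref{det33},
\[
\det K(M_3,M_3)=-\frac{(\nu+1)\big((p-2)\nu+p\big)}{[2]^2(\nu-1)^2}~.
\]
Together with Theorem~\ref{main} and Remark~\ref{selfdual}, this proves \eqref{condBCD}.

Let $q>0$, $q\neq1$. In the symplectic case $\nu>p>2$, and both conditions hold. In the orthogonal case $\nu<0$, so only the second condition can fail, and its failure is \eqref{qN}. With $q=e^{-x}$ this reads $\cosh Nx-\cosh(N-2)x-\cosh2x=0$. The left side is a power series in $x^2$ with constant term $-1$ and all other coefficients positive. It has exactly one positive zero.
\end{proof}

\subsection{Calculi of Higher Dimension}

For a Drinfeld--Jimbo quantum group put $\vartheta_\mu=q^{(\mu,\mu+2\rho)}$. We use two standard facts. The double braiding acts on a component $W_\mu\subseteq W_\lambda\otimes W_{\lambda'}$ by $\vartheta_\mu/(\vartheta_\lambda\vartheta_{\lambda'})$. The element $T^2$ acts on the multiplicity space of $W_\mu$ in $W_\lambda^{\otimes3}$ by $\vartheta_\mu/\vartheta_\lambda^3$.

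Let $W_n$ be the comodule of $SL_q(2)$ of spin $n/2$. For transcendental $q$, every finite-dimensional bicovariant calculus on $SL_q(2)$ is a direct sum of distinct calculi $\Gamma_\zeta(W_n)$, with $\zeta=\pm1$ and $(n,\zeta)\neq(0,1)$ \cite{HS98}.

\begin{theorem}\label{thmSL2}
Let $q$ be transcendental. On a finite-dimensional bicovariant calculus on $SL_q(2)$, every metric has a unique Levi-Civita connection if and only if all summands of nonzero spin have the same spin. In particular this holds for every irreducible calculus.
\end{theorem}
\begin{proof}
We decide invertibility of $K$ in three steps.

i.) \emph{One summand.} On the spin $k$ component of $W_n\otimes W_n$, $R$ acts by $(-1)^{n-k}q^{k(k+1)-n(n+2)/2}$. Let $M_m$ be the multiplicity space of spin $m-n/2$ in $W_n^{\otimes3}$. It has an eigenbasis of $R_1$ indexed by the integers $|m-n|\leq k\leq\min(m,n)$.

The operator $T$ maps this basis to an eigenbasis of $R_2$, so its entries are quantum $6j$-symbols. By the Racah formula \cite{KR}, up to nonzero factors depending on $k$ alone or on $l$ alone, $T_{kl}$ equals
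\[
\sum_z\frac{(-1)^z\,[z+1]!}{\prod_{i=1}^4[z-a_i]!\,\prod_{j=1}^3[e_j-z]!}~,\qquad\begin{aligned}(a_i)&=(n+k,\,m+k,\,n+l,\,m+l)~,\\(e_j)&=(n+m,\,n+k+l,\,m+k+l)~,\end{aligned}
\]
where $\max a_i\leq z\leq\min e_j$. The same is true of $T^{-1}$, a scalar multiple of $T$. We compute the degree in $q$ of this rational function, as is done in the study of coloured Jones polynomials, cf.\ \cite{GV}.

Let $\Sigma=\sum a_i=\sum e_j=2(n+m+k+l)$. Since $\deg[x]!=x(x-1)/2$, the term with index $z$ has degree
\[
-3z^2+(2\Sigma+1)z-\tfrac12\Big(\sum a_i^2+\sum e_j^2\Big)~.
\]
Passing from $z$ to $z+1$ adds $2\Sigma-6z-2$, which is positive because $3(z+1)\leq\Sigma$. So the last term dominates. Its index is $z=\min(m,n)+t-x$, where $t=k+l$ and $x=\max(t-\max(m,n),0)$. Substituting, and dropping functions of $k$ alone or of $l$ alone, the degree becomes
\[
\varphi_m(t)=-x\,(x+2|m-n|+1)~.
\]
The second difference of $\varphi_m$ is zero at $t<\max(m,n)$ and negative at $t\geq\max(m,n)$.

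Consider $K(M_m,M_{m'})$, whose indices range over an interval $\alpha\leq k\leq\beta$. Say $m\leq m'$. Then $\beta=\min(m,n)$ and $\alpha\geq|m-n|$, so that $t_0:=\alpha+\beta\geq\max(m,n)$. Thus $\psi=\varphi_m+\varphi_{m'}$ is concave, with negative second difference at $t_0$. There is then an affine function $\ell\geq\psi$ which agrees with $\psi$ at no integer other than $t_0$, and with $\ell(t_0)=\psi(t_0)$. In the determinant, the term of a permutation $w$ has degree, up to a constant,
\[
\sum_k\psi(k+w(k))\leq\sum_k\ell(k+w(k))=(\beta-\alpha+1)\,\psi(t_0)~.
\]
Equality holds only for $w(k)=t_0-k$. Up to nonzero factors, the determinant is therefore a nonzero element of $\mathbb Q(q)$. It does not vanish at a transcendental $q$.

ii.) \emph{Summands of equal or zero spin.} For $\Gamma_{1}(W_n)\oplus\Gamma_{-1}(W_n)$ the braiding is the tensor product of that in i.) with the flip of $\C^2\otimes\C^2$. Since $-1$ is not an eigenvalue of the former, $\pi$ and $K$ are tensor products as well. So $K$ is invertible by i.) and Example~\ref{involutive}.

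A summand $\C e$ of spin zero braids with everything by the flip. Grade $(V\oplus\C e)^{\otimes3}$ by the number of factors $e$. In degree at least two the braiding is involutive. In degree one, each eigenvector of $\sigma$ in $V\otimes V$, with eigenvalue $\lambda$, gives a $\Br$-module with basis $f_1,f_2,f_3$ labelled by the position of $e$. For $\lambda=1$ the braiding is again involutive. For $\lambda\neq1$ the fixed space of $\sigma_1$ is spanned by $f_1+f_2$, on which $K=\lambda/2$. So adding $\C e$ preserves invertibility.

iii.) \emph{Two different nonzero spins.} Let $0<n<n'$ occur. The part of $W_n\otimes W_n\otimes W_{n'}$ where the first two factors have spin $n$ contains the top component, of spin $n+n'/2$, and a component of spin $|n-n'/2|$. Let $X$ be a nonzero linear map from the former to the latter, extended by zero on the other isotypic components. It commutes with $R_1$, so $X\in V^\vee\otimes V$.

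On the top component the last two factors have spin $(n+n')/2$. On the isotypic component of spin $|n-n'/2|$ they have spin at most $|n-n'/2|+n/2<(n+n')/2$. Hence $R_2^2$ has no common eigenvalue on the two. So $X$ is a sum of eigenvectors of $\sigma_2^2$ with eigenvalues different from $1$. Thus $\pi_{23}X=0$, and $K$ is singular.
\end{proof}

In higher rank irreducibility is no longer enough. The splitting used below is an instance of the block structure of Racah matrices observed in \cite{BMSS}.

\begin{theorem}\label{thmSL3}
Let $q$ be not a root of unity and let $W$ be the eight-dimensional simple comodule of $SL_q(3)$. No metric on $\Gamma_1(W)$ has a unique Levi-Civita connection. For transcendental $q$ this calculus is irreducible.
\end{theorem}
\begin{proof}
Irreducibility is part of the classification in \cite{HS98}. Labelling comodules by their dimension, $W\otimes W=27\oplus10\oplus\overline{10}\oplus8\oplus8\oplus1$. On these summands $R^2=q^{2e}$, with exponents $e=2,0,0,-3,-3,-6$. The multiplicity space $M$ of $W$ in $W^{\otimes3}$ has dimension $8$. On it $R_1$ has eigenvalues $\pm q^e$ with
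\[
e=2,\ 0,\ 0,\ -3,\ -3,\ -3,\ -3,\ -6~,
\]
and $T^2=q^{-12}$. Since $\det T^2=(\det R_1)^6$, the exponents on any subquotient of $M$ have mean $-2$.

The diagram automorphism of $U_q(\mathfrak{sl}_3)$ preserves the universal $R$-matrix and the class of $W$, and it exchanges $10$ and $\overline{10}$. It induces an involution of $M$ that commutes with $\Br$ and exchanges the two lines of exponent $0$. Each of its two eigenspaces therefore contains the exponent $0$ exactly once. Let $M'$ be the eigenspace that does not contain the exponent $2$. If it contains $-3$ and $-6$ with multiplicities $i$ and $j$, the condition on the mean gives $i+4j=2$. So its exponents are $0,-3,-3$.

No exponent equals $-2$, so $M'$ has no one-dimensional subquotient and is irreducible. By Lemma~\ref{three} its eigenvalues are distinct, hence $\lambda_2=-\lambda_3=q^{-3}$. Then \eqref{uk} gives $(u_1,u_2,u_3)=(0,-\frac12,-\frac12)$, and \eqref{det33} gives $\det K(M',M')=0$.
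\end{proof}

\section{A Contravariant Metric with Many Levi-Civita Connections}\label{Sec5}

We finally show that Theorem~\ref{main} has no analogue for arbitrary contravariant metrics. Let $q$ be not a root of unity and let $\Gamma=\Gamma_{\pm1}(W_1)$ be one of the $4D_\pm$ calculi on $SL_q(2)$. Then $K$ is invertible by Theorem~\ref{thmA}.

As a comodule $V=\C\theta\oplus L$, with $L$ of spin $1$. By Lemma~\ref{conj}, $\sigma$ has eigenvalues $1,-q^{2},-q^{-2}$, and $V^\wedge\cong L\oplus L$. Hence $V^\vee$ contains all components of spin $0$ and $2$ of $V\otimes V$, and one copy of $L$.

Let $b$ be the central bicoinvariant contravariant metric of Remark~\ref{selfdual}, with inverse $g$ and pairing $B$. For $t\neq0$ let $A_t$ multiply $\theta$ by $t$ and fix $L$, and put $b^t(v\otimes w)=b(A_tv\otimes w)$ for $v,w\in V$. This is a nondegenerate comodule map, so it vanishes on $V^\wedge$. Its right $H$-linear extension is therefore a bicoinvariant contravariant metric $\mathbf g_t$.

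\begin{theorem}\label{counter}
Each $\mathbf g_t$ has exactly one bicolinear Levi-Civita connection in the sense of \cite{AW}. For
\[
t=\frac{(q-q^{-1})^2}{q^2-1+q^{-2}}
\]
it has infinitely many left colinear ones. In particular $\Phi_{\mathbf g_t}$ is not injective, although \eqref{crit} is invertible.
\end{theorem}
\begin{proof}
i.) \emph{The linear problem.} Left colinear torsion-free connections are the maps $\nabla^0+\phi$ with $\phi\colon V\to V^\vee$ linear. By Lemma~\ref{closed}, condition \eqref{contra} reads
\[
\Phi(\phi):=2b^t_{12}\sigma_{23}\phi_1\big|_{V^\vee}=\big(\dd\circ b^t-b^t_{12}\nabla^0_\vee\big)\big|_{V^\vee}~.
\]
The right side is a comodule map $V^\vee\to V$. Since $b^t$ is a comodule map, $b^t_{12}\sigma_{23}\sigma_{12}=b^t_{23}$ on $V^{\otimes3}$, and so $\Phi(\phi)=2b^t_{23}\phi_1$.

Put $Z=\phi_1g$, an arbitrary element of $V^\vee\otimes V$, and $Z^t=(\id\otimes A_t\otimes\id)Z$. Then $\Phi(\phi)(s)=2(\id\otimes B)(Z^t\otimes s)$. By \eqref{selfadj} the $B$-orthogonal complement of $V^\vee$ is $V^\wedge$. Thus
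\begin{equation}\label{kernel}
\Phi(\phi)=0\quad\Longleftrightarrow\quad Z^t\in V\otimes V^\wedge~.
\end{equation}

ii.) \emph{The spin $1$ part of $V\otimes V$.} Fix a nonzero comodule map $j\colon L\to L\otimes L$. The comodule maps $L\to V\otimes V$ are
\[
[x,y,z]\colon v\mapsto x\,\theta\otimes v+y\,v\otimes\theta+z\,j(v)~.
\]
We have $\sigma(v\otimes\theta)=\theta\otimes v$, $\sigma(\theta\otimes v)\in L\otimes V$ and $\pi=(\sigma^2+p\sigma+1)/(p+2)$. Hence
\[
(p+2)\,\pi[0,1,0]=(p+2)\,\pi[1,0,0]=[p,y,z]
\]
for some $y,z$. Orthogonality to $[1,-1,0]$, which takes values in $V^\wedge$, gives $y=p$. If $z$ were zero, $\pi^2=\pi$ would give $2p=p+2$, which is false. So we may rescale $j$ to have $z=p$. Then $[1,1,1]$ takes values in $V^\vee$, and $\pi[1,1,1]=[1,1,1]$ determines $\pi[0,0,1]$. The result is
\begin{equation}\label{wedgecond}
[x,y,z]\ \text{takes values in }V^\wedge\quad\Longleftrightarrow\quad p\,(x+y)=(p-2)\,z~.
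\end{equation}

iii.) \emph{Bicolinear connections.} Comodule maps $\phi$ correspond to invariant $Z$. With $e\in L\otimes L$ a nonzero invariant vector, these are
\[
Z=y_0\,\theta\otimes\theta\otimes\theta+y_1\,e\otimes\theta+y_2\,([1,1,1]\otimes\id)e~,
\]
and then
\[
Z^t=\theta\otimes(ty_0\,\theta\otimes\theta+y_2e)+(\id\otimes[ty_2,y_1,y_2])e~.
\]
If this lies in $V\otimes V^\wedge$, then $y_0=y_2=0$, because $V^\wedge$ has no invariants. Then $y_1=0$ by \eqref{wedgecond}. So $\Phi$ is injective on comodule maps $V\to V^\vee$. These form a three-dimensional space, as do the comodule maps $V^\vee\to V$. This proves the first claim.

iv.) \emph{The kernel.} Consider the multiplicity space of $L$ in $L^{\otimes3}$, with $R=c_{L,L}$. On it $R_1$ has eigenvalues $(\lambda_1,\lambda_2,\lambda_3)=(q^2,-q^{-2},q^{-4})$, and $T^2=q^{-8}$. No $\lambda_k^6$ equals $q^{-8}$, so this module is irreducible. Since $\det T=-q^{-12}$, we have $T=-q^{-4}U$. The eigenvector for $\lambda_2$ is $(j\otimes\id)j$, and by naturality
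\[
T(j\otimes\id)j=(\id\otimes Rj)Rj=q^{-4}(\id\otimes j)j~.
\]
So the component of $(\id\otimes j)j$ along $(j\otimes\id)j$ is $-u_2$, which equals $(p-1)/p$ by \eqref{uk}.

Put $\kappa=p/(p-1)$. Then $Y=\kappa(\id\otimes j)j-(j\otimes\id)j$ has only spin $0$ and $2$ in its first two legs, so it takes values in $V^\vee\otimes V$. For $0\neq v\in L$ define
\[
Z=([1,1,1]\otimes\id)j(v)+Y(v)+\kappa^{-1}\,\theta\otimes\theta\otimes v\ \in\ V^\vee\otimes V~.
\]
This is nonzero, and
\[
Z^t=\theta\otimes[t\kappa^{-1},0,1](v)+(\id\otimes[t,0,\kappa])j(v)~.
\]
By \eqref{wedgecond}, both terms lie in $V\otimes V^\wedge$ when $t=\kappa(p-2)/p=(p-2)/(p-1)$, which is the value in the statement. By \eqref{kernel}, $\Phi$ then has a nonzero kernel. Adding its elements to the connection of iii.) gives infinitely many Levi-Civita connections.
\end{proof}

\begin{remark}
The extension of \cite[Thm.~5.10]{AW} to non-central bicoinvariant metrics, discussed in \cite[Rem.~5.11]{AW}, is therefore false. This does not contradict uniqueness among bicovariant connections, which is the form of the statements in \cite{HS97,BM,Muk}. The inverse of $\mathbf g_t$ is an invariant element of $V\otimes V$, hence a metric in $\Gamma^\vee$. By Theorem~\ref{main} it has a unique Levi-Civita connection for every $t\neq0$.
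\end{remark}

\begin{thebibliography}{99}
\bibitem{Aschieri} P.~Aschieri, \emph{Cartan structure equations and Levi-Civita connection in braided geometry}, arXiv:2006.02761.
\bibitem{AW} P.~Aschieri, T.~Weber, \emph{Metric compatibility and Levi-Civita connections on quantum groups}, arXiv:2209.05453. Numbering refers to the arXiv version.
\bibitem{BeggsMajid} E.~J.~Beggs, S.~Majid, \emph{Quantum Riemannian Geometry}, Springer, 2020.
\bibitem{BGKO} J.~Bhowmick, B.~Ghosh, A.~O.~Krutov, R.~\'O~Buachalla, \emph{Levi-Civita connection on the irreducible quantum flag manifolds}, arXiv:2411.03102.
\bibitem{BM} J.~Bhowmick, S.~Mukhopadhyay, \emph{Covariant connections on bicovariant differential calculus}, arXiv:1912.04689.
\bibitem{BMSS} L.~Bishler, An.~Morozov, A.~Sleptsov, Sh.~Shakirov, \emph{On the block structure of the quantum $\mathcal R$-matrix in the three-strand braids}, arXiv:1712.07034.
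\bibitem{CSWW} U.~Carow-Watamura, M.~Schlieker, S.~Watamura, W.~Weich, \emph{Bicovariant differential calculus on quantum groups $SU_q(N)$ and $SO_q(N)$}, Comm. Math. Phys. 142 (1991).
\bibitem{GV} S.~Garoufalidis, R.~van der Veen, \emph{Quadratic integer programming and the slope conjecture}, New York J. Math. 22 (2016).
\bibitem{HS97} I.~Heckenberger, K.~Schm\"udgen, \emph{Levi-Civita connections on the quantum groups $SL_q(N)$, $O_q(N)$ and $Sp_q(N)$}, Comm. Math. Phys. 185 (1997), arXiv:q-alg/9512001.
\bibitem{HS98} I.~Heckenberger, K.~Schm\"udgen, \emph{Classification of bicovariant differential calculi on the quantum groups $SL_q(n+1)$ and $Sp_q(2n)$}, J. Reine Angew. Math. 502 (1998), arXiv:q-alg/9707032.
\bibitem{Jurco} B.~Jur\v co, \emph{Differential calculus on quantized simple Lie groups}, Lett. Math. Phys. 22 (1991).
\bibitem{KR} A.~N.~Kirillov, N.~Yu.~Reshetikhin, \emph{Representations of the algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links}, in: Infinite-dimensional Lie algebras and groups, World Scientific, 1989.
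\bibitem{KS} A.~Klimyk, K.~Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.
\bibitem{MR} B.~Mesland, A.~Rennie, \emph{Existence and uniqueness of the Levi-Civita connection on noncommutative differential forms}, Adv. Math. 468 (2025), 110207.
\bibitem{Muk} S.~Mukhopadhyay, \emph{Levi-Civita connection for $SU_q(2)$}, arXiv:2003.14196.
\bibitem{Schueler} A.~Sch\"uler, \emph{Differential Hopf algebras on quantum groups of type A}, arXiv:math/9805139.
\bibitem{TW} I.~Tuba, H.~Wenzl, \emph{Representations of the braid group $B_3$ and of $SL(2,\mathbb Z)$}, Pacific J. Math. 197 (2001).
\bibitem{Wenzl} H.~Wenzl, \emph{Quantum groups and subfactors of type B, C, and D}, Comm. Math. Phys. 133 (1990).
\bibitem{Wor} S.~L.~Woronowicz, \emph{Differential calculus on compact matrix pseudogroups (quantum groups)}, Comm. Math. Phys. 122 (1989).
\end{thebibliography}

\end{document}
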